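\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{assumption}[lemma]{Assumption}

\newcommand{\K}{\mathcal K}
\newcommand{\C}{\mathfrak C}
\newcommand{\T}{\mathcal T}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\tp}{\operatorname{ga-tp}}
\newcommand{\gaS}{\operatorname{ga-S}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\aut}[1]{\operatorname{Aut}_{#1}(\C)}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\br}{\mathbf r}
\newcommand{\lu}{\prec^{u}}
\newcommand{\seq}[1]{\langle #1\rangle}

\begin{document}

\title[Uniqueness of Limit Models]{A Short Proof of the Uniqueness of
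Limit Models in Classes with Amalgamation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the following.\\
{\bf Main Theorem:} {\em Suppose that an abstract elementary class $\K$
has amalgamation, joint embedding and no maximal models, is
Galois-stable in $\mu\geq\LS(\K)$, and has no long $\mu$-splitting
chains. Then all limit models over a given $M\in\K_\mu$ are isomorphic
over $M$.}

Grossberg, VanDieren and Villaveces \cite{GVV} proved this under further
hypotheses, among them the absence of $\mu$-Vaughtian pairs. Our
argument needs neither reduced nor full towers. Its new step derives
the symmetry of non-splitting from Fodor's lemma.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\K$ is an abstract elementary class (AEC) with the
amalgamation property (AP), the joint embedding property (JEP) and no
maximal models, and $\mu\geq\LS(\K)$ is a fixed cardinal. We prove the
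uniqueness theorem of \cite{GVV} by a shorter route and from fewer
hypotheses. For the basic theory of AECs see \cite{Ba} or \cite{Shi}.

Fix a monster model $\C$ of cardinality greater than $\mu^+$. Thus every
member of $\K$ of cardinality at most $\mu^+$ embeds in $\C$, and every
isomorphism between $\prec_{\K}$-submodels of $\C$ of cardinality at
most $\mu^+$ extends to an automorphism. From now on a \emph{model} is a
$\prec_{\K}$-submodel of $\C$ of cardinality $\mu$, and a \emph{small
set} is a subset of $\C$ of cardinality at most $\mu$. Between models,
$\prec_{\K}$ is just inclusion. We write $\aut X$ for the group of
automorphisms that fix $X$ pointwise. In this language the usual
definitions read as follows.

\begin{definition}
\begin{enumerate}
\item A model $N\supseteq M$ is \emph{universal over} the model $M$,
written $M\lu N$, if every small set is mapped into $N$ by some member
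of $\aut M$.
\item An increasing chain of models $\seq{M_i\mid i<\delta}$, with
$\delta$ a limit ordinal, is \emph{universal} if $M_i\lu M_{i+1}$ for
all $i$.
\item For a limit ordinal $\sigma<\mu^+$, a \emph{$(\mu,\sigma)$-limit
model over $M$} is the union of a continuous universal chain of length
$\sigma$ that begins with $M$.
\end{enumerate}
\end{definition}

If $M'\subseteq M\lu N\subseteq N'$, then $M'\lu N'$. So the union of
\emph{any} universal chain of length $\sigma<\mu^+$ is a
$(\mu,\sigma)$-limit over every model $M\subseteq M_0$: replace $M_0$ by
$M$, and each model with a limit index by the union of its predecessors.
A back-and-forth argument gives:

\begin{fact}[{\cite[1.3.6]{ShVi}}]\label{same length}
For a fixed $\sigma$, any two $(\mu,\sigma)$-limit models over $M$ are
isomorphic over $M$.
\end{fact}

The problem is to compare chains of different lengths.

\begin{theorem}[Main Theorem]\label{main}
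Let $\K$ be an AEC with AP, JEP and no maximal models, and let
$\mu\geq\LS(\K)$. Assume that $\K$ is $\mu$-Galois-stable and has no
long splitting chains (Assumption \ref{assm}). Let $M\in\K_\mu$, and for
$\ell=1,2$ let $\sigma_\ell<\mu^+$ be a limit ordinal and $N_\ell$ a
$(\mu,\sigma_\ell)$-limit model over $M$. Then $N_1$ and $N_2$ are
isomorphic over $M$.
\end{theorem}

\begin{remark}
The Main Theorem of \cite{GVV} has the same conclusion. It assumes in
addition $\mu>\LS(\K)$, disjoint amalgamation over limit models,
locality of splitting, and no $\mu$-Vaughtian pairs. Drueck \cite{Dr}
removed disjoint amalgamation, and Vasey noticed that locality is
redundant (see \cite{Va2}). The revised version of \cite{GVV} records
the conjecture that the hypothesis on Vaughtian pairs can be dropped or
weakened.
\end{remark}

The proof has three steps. Non-splitting types commute
(Section \ref{sec:inv}). Consequently a tower can be extended so as to
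contain any given small set (Section \ref{sec:towers}). Iterating this
produces a model that is a limit of both lengths
(Section \ref{sec:unique}). Beyond the existence of $\C$, the only
results used without proof are Fact \ref{same length} and Fodor's lemma.
Section \ref{sec:concl} compares the argument with earlier ones and says
what is borrowed from them.

\section{The Setting}

For a small set $X$, the Galois type $\tp(a/X)$ is the orbit of the
element $a$ under $\aut X$, and $\gaS(X)$ is the set of these orbits. We
write $a\equiv_X b$ for $\tp(a/X)=\tp(b/X)$, and $Xa$ for $X\cup\{a\}$.

\begin{definition}
Let $M\subseteq N$ be models. The type $\tp(c/N)$ \emph{does not
$\mu$-split} over $M$ if $h(c)\equiv_{h(A)}c$ whenever $h\in\aut M$ and
$A\supseteq M$ is a model with $A,h(A)\subseteq N$.
\end{definition}

The following is in force through Section \ref{sec:unique}.

\begin{assumption}\label{assm}
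\begin{enumerate}
\item (Stability) $|\gaS(M)|\leq\mu$ for every model $M$.
\item (No long splitting chains) If $\delta<\mu^+$ and
$\seq{M_i\mid i<\delta}$ is a continuous universal chain of limit
models, then for each $p\in\gaS(\bigcup_{i<\delta}M_i)$ there is
$i<\delta$ such that $p$ does not $\mu$-split over $M_i$.
\end{enumerate}
\end{assumption}

We build automorphisms by two devices. First, if automorphisms $g$ and
$g'$ agree on $X$, then $g^{-1}(c)\equiv_X (g')^{-1}(c)$ for all $c$.
Conversely, composing with a member of $\aut X$ shows:
\begin{equation}\tag{$*$}\label{adjust}
\text{if $d\equiv_X g^{-1}(c)$, then some $g'$ agrees with $g$ on $X$
and sends $d$ to $c$.}
\end{equation}
Second, let $\seq{M_i\mid i<\delta}$ be an increasing chain of models,
$\delta\leq\mu^+$. Call automorphisms $\seq{g_i\mid i<\delta}$
\emph{coherent} if $g_k$ agrees with $g_i$ on $M_i$ whenever $i<k$. In
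that case $\bigcup_{i<\delta}g_i\restriction M_i$ extends to an
automorphism, which we call a \emph{limit} of the sequence.

The next two facts are standard; see \cite[II.1.16]{Shi} or \cite{GrVa1}
for the first and \cite{Ba} for the second. We include their proofs.

\begin{fact}\label{univ}
If $\seq{M_i\mid i<\mu}$ is an increasing chain of models and each
$M_{i+1}$ realizes all types over $M_i$, then
$M_0\lu\bigcup_{i<\mu}M_i$. In particular, by stability, every model has
a universal extension.
\end{fact}

\begin{proof}
Let $N_0\supseteq M_0$ be any model. We choose coherent automorphisms
$g_i$ with $g_0=\id$, an increasing chain of models
$N_i\supseteq g_i(M_i)$, and elements $c_i\in N_i$, for $i<\mu$. By the
usual bookkeeping we arrange that the $c_i$ list all of
$\bigcup_{i<\mu}N_i$. Given $g_i$, pick $d\in M_{i+1}$ with
$d\equiv_{M_i}g_i^{-1}(c_i)$, and use \eqref{adjust} to make
$g_{i+1}(d)=c_i$. At limit stages take limits. A limit $g$ of the whole
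sequence fixes $M_0$ and maps $\bigcup_iM_i$ onto $\bigcup_iN_i$. So
$g^{-1}$ maps $N_0$ into $\bigcup_iM_i$.
\end{proof}

\begin{fact}\label{realize}
Let $\delta\leq\mu^+$ be a limit ordinal, $\seq{M_i\mid i<\delta}$ an
increasing chain of models, and $p_i\in\gaS(M_i)$ an increasing sequence
of types. Suppose that, for each limit $k<\delta$, every common
realization of the $p_i$ with $i<k$ realizes $p_k$. Then all the $p_i$
have a common realization.
\end{fact}

\begin{proof}
Fix $c\models p_0$. We choose coherent automorphisms $g_i$ with
$g_0=\id$ and $g_i^{-1}(c)\models p_i$. To get $g_{i+1}$, apply
\eqref{adjust} to any $d\models p_{i+1}$. At a limit $k\leq\delta$, let
$g_k$ be a limit of the earlier ones. Then $g_k^{-1}(c)$ realizes $p_i$
for all $i<k$. This continues the induction if $k<\delta$ and finishes
the proof if $k=\delta$.
\end{proof}

\section{Invariant Types}\label{sec:inv}

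As in first order logic, it is convenient to treat all the non-splitting
extensions of a type as one object. This object takes the place of the
strong types and parallelism of \cite{GVV}.

\begin{definition}
Let $M$ be a model. An \emph{$M$-invariant type} $\bp$ assigns to each
small set $X$ a type $\bp|X\in\gaS(X)$ so that $\bp|Y$ extends $\bp|X$
when $X\subseteq Y$, and $f(\bp|X)=\bp|f(X)$ for all $f\in\aut M$.
\end{definition}

An $M$-invariant type is also $N$-invariant for every model
$N\supseteq M$. A trivial example is $X\mapsto\tp(m/X)$, where $m\in M$.

\begin{lemma}\label{inv}
Let $M\lu N$.
\begin{enumerate}
\item\label{inv:ex} If $p\in\gaS(N)$ does not $\mu$-split over $M$, then
$p=\bp|N$ for some $M$-invariant $\bp$.
\item\label{inv:un} An $M$-invariant type $\bp$ is determined by
$\bp|N$. Hence there are at most $\mu$ many $M$-invariant types.
\end{enumerate}
\end{lemma}

\begin{proof}
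(1) Fix $c\models p$. For a model $A\supseteq M$, choose $f\in\aut M$
with $f(A)\subseteq N$ and put $\bp|A=\tp(f^{-1}(c)/A)$. If $g$ is
another choice, non-splitting gives $gf^{-1}(c)\equiv_{g(A)}c$, that is,
$f^{-1}(c)\equiv_Ag^{-1}(c)$. So the choice does not matter. The same
$f$ serves for all models between $M$ and $A$, so these types extend one
another. For $h\in\aut M$ the map $fh^{-1}$ serves for $h(A)$, which
gives invariance. The identity serves for $N$, so $\bp|N=p$. For an
arbitrary small $X$, restrict $\bp|A$ to $X$, where $A$ is any model
containing $M\cup X$. This is well defined because two such models lie
in a third.

(2) Given $X$, take $f\in\aut M$ with $f(X)\subseteq N$. Then
$\bp|X=f^{-1}(\bp|f(X))$, and $\bp|f(X)$ is a restriction of $\bp|N$.
The bound follows from stability.
\end{proof}

\begin{lemma}\label{chain}
Let $\seq{M_i\mid i<\delta}$ be a universal chain with union $U$, where
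$\delta<\mu^+$, and let $c\in\C$.
\begin{enumerate}
\item\label{chain:loc} There are $i<\delta$ and an $M_i$-invariant $\bp$
with $c\models\bp|U$.
\item\label{chain:cont} If $\bq$ is $M_0$-invariant and
$c\models\bq|M_i$ for all $i<\delta$, then $c\models\bq|U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Mapping a limit model over $M_i$ into $M_{i+1}$, we get a limit
model $L_i$ with $M_i\lu L_i\subseteq M_{i+1}$. For limit $i$, replace
$L_i$ by $\bigcup_{k<i}L_k$. The result is a continuous universal chain
of limit models with union $U$, so $\tp(c/U)$ does not $\mu$-split over
some $L_i$. Lemma \ref{inv}(\ref{inv:ex}) gives a type $\bp$ with
$c\models\bp|U$ that is $L_i$-invariant, hence $M_{i+1}$-invariant.

(2) Take $i$ and $\bp$ from (1). Both $\bp$ and $\bq$ are
$M_i$-invariant and they agree on $M_{i+1}$, so $\bp=\bq$ by
Lemma \ref{inv}(\ref{inv:un}).
\end{proof}

Two $M$-invariant types $\bp$ and $\bq$ can be realized in either order.
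This gives two sets of pairs:
\begin{align*}
O_1&=\{(a,b)\mid a\models\bp|M\text{ and }b\models\bq|Ma\},\\
O_2&=\{(a,b)\mid b\models\bq|M\text{ and }a\models\bp|Mb\}.
\end{align*}
Each is a single orbit of $\aut M$. Indeed, $O_1$ is closed under
$\aut M$ by invariance. Given $(a,b),(a',b')\in O_1$, first move $a'$ to
$a$ over $M$, and then move the image of $b'$ to $b$ over $Ma$. The same
applies to $O_2$. So $O_1$ and $O_2$ are equal or disjoint. If they are
equal, we say that $\bp$ and $\bq$ \emph{commute over $M$}.

\begin{theorem}[Symmetry]\label{sym}
Any two $M$-invariant types $\bp$ and $\bq$ commute over $M$. That is,
if $a\models\bp|M$ and $b\models\bq|Ma$, then $a\models\bp|Mb$.
\end{theorem}

We show that each counterexample yields a new one over a larger model.
Doing this $\omega$ times gives a long splitting chain.

\begin{claim}\label{descent}
Suppose that the $M$-invariant types $\bp,\bq$ do not commute over $M$,
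and let $N\supseteq M$ be a model. Then there are a model
$M'\supseteq N$ and $M'$-invariant types $\bp',\bq'$ that do not commute
over $M'$, with $\bp'|N=\bp|N$ and $\bp'\neq\bp$.
\end{claim}

\begin{proof}
Build a continuous universal chain $\seq{A_i\mid i<\mu^+}$ with $A_0=N$,
and choose $a_i,b_i\in A_{i+1}$ with $a_i\models\bp|A_i$ and
$b_i\models\bq|A_i$. By Lemma \ref{chain}(\ref{chain:cont}) and
Fact \ref{realize}, some $b^*$ realizes $\bq|A_i$ for all $i<\mu^+$.

Build a second continuous universal chain $\seq{B_i\mid i<\mu^+}$ with
$Nb^*\subseteq B_0$ and $a_i,b_i\in B_{i+1}$. For each limit $i$,
Lemma \ref{chain}(\ref{chain:loc}) gives $\gamma_i<i$ and
$B_{\gamma_i}$-invariant types $\bp_i,\bq_i$ such that
\[
a_i\models\bp_i|B_i\quad\text{and}\quad b_i\models\bq_i|B_i.
\]
By Fodor's lemma, $\gamma_i$ takes one value $\gamma$ for $\mu^+$ many
$i$. Put $M'=B_\gamma$. There are at most $\mu$ many $M'$-invariant
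types, so two of these indices $i<k$ satisfy
$(\bp_i,\bq_i)=(\bp_k,\bq_k)$. Call this pair $(\bp',\bq')$, and let
$O_1',O_2'$ be its two orbits over $M'$.

The element $a_i$ realizes both $\bp|N$ and $\bp'|N$, so these types are
equal. The pair $(a_i,b^*)$ lies in $O_1$, hence not in $O_2$, so $a_i$
does not realize $\bp|Mb^*$. It does realize $\bp'|Mb^*$, because
$Mb^*\subseteq B_i$. Thus $\bp'\neq\bp$. Finally,
\[
(a_i,b_k)\in O_1\cap O_1'\quad\text{and}\quad(a_k,b_i)\in O_2\cap O_2'.
\]
Since $O_1\neq O_2$, these two pairs are not conjugate over $M$. Then
they are not conjugate over $M'$ either, and so $O_1'\neq O_2'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sym}]
Suppose that $(M_0,\bp_0,\bq_0)$ is a counterexample. Given
$(M_n,\bp_n,\bq_n)$, choose $N_n$ universal over $M_n$ and apply
Claim \ref{descent} with $N=N_n$ to obtain
$(M_{n+1},\bp_{n+1},\bq_{n+1})$. Then $M_n\lu N_n\subseteq M_{n+1}$, and
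the types $\bp_n|N_n$ increase. By Fact \ref{realize} with
$\delta=\omega$ they have a common realization $c$. By
Lemma \ref{chain}(\ref{chain:loc}) there are $k<\omega$ and an
$M_k$-invariant $\br$ with $c\models\br|\bigcup_nM_n$. For every
$n\geq k$, the types $\br$ and $\bp_n$ are $M_n$-invariant and agree on
$N_n$, so $\br=\bp_n$. This contradicts $\bp_{k+1}\neq\bp_k$.
\end{proof}

\section{Towers}\label{sec:towers}

Fix a limit ordinal $\theta<\mu^+$. A tower is a chain with some
distinguished elements, which must continue to realize prescribed
invariant types when the chain is enlarged.

\begin{definition}
A \emph{tower} $\T$ is an increasing chain of models
$\seq{M_i\mid i<\theta}$, not necessarily strict or continuous, in which
each level $i$ carries at most one \emph{mark}. A mark at level $i$ is a
pair $(a_i,\bp_i)$ such that $\bp_i$ is $M_i$-invariant,
$a_i\in M_{i+1}$ and $a_i\models\bp_i|M_i$. We write $\bigcup\T$ for
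$\bigcup_{i<\theta}M_i$, and call $\T$ \emph{universal} if its chain is.

For a tower $\T'$ with chain $\seq{M_i'\mid i<\theta}$, we write
$\T<\T'$ if $M_i\lu M'_i$ for all $i$ and every mark of $\T$ is a mark
of $\T'$ at the same level.
\end{definition}

Let $\seq{\T^\alpha\mid\alpha<\delta}$ be a $<$-increasing sequence of
towers, with $\delta<\mu^+$ a limit ordinal. Its \emph{union} has the
models $\bigcup_{\alpha<\delta}M_i^\alpha$ and all the marks that occur
in the sequence. A mark of $\T^\alpha$ at level $i$ remains a mark, by
Lemma \ref{chain}(\ref{chain:cont}) applied to
$\seq{M_i^\beta\mid\alpha\leq\beta<\delta}$. So the union is a tower,
and it lies above every $\T^\alpha$.

\begin{lemma}[Extension]\label{ext}
Let $\T$ be a tower.
\begin{enumerate}
\item There is a universal tower $\T'>\T$ with the same marks.
\item If $\T$ is itself universal and $b\in\C$, then $\T'$ can be chosen
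with $b\in\bigcup\T'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $i<\theta$ we choose automorphisms $g_i$, coherent along
$\seq{M_i\mid i<\theta}$, and models $N_i$ such that
\begin{enumerate}
\item[(a)] $N_i$ is universal over a model that contains $g_i(M_i)$ and
all $N_k$ with $k<i$;
\item[(b)] if $i$ is marked, then $a_i\models\bp_i|g_{i+1}^{-1}(N_i)$.
\end{enumerate}
Let $g_0=\id$, and take limits at limit stages. Given $g_i$, choose any
$N_i$ as in (a). If $i$ is unmarked, put $g_{i+1}=g_i$. If $i$ is
marked, take $a'\models\bp_i|g_i^{-1}(N_i)$. Both $a_i$ and $a'$ realize
$\bp_i|M_i$, so some $h\in\aut{M_i}$ sends $a_i$ to $a'$. Put
$g_{i+1}=g_ih$. Then (b) holds by the invariance of $\bp_i$.

Let $g_\theta$ be a limit of the $g_i$, and put
$M'_i=g_\theta^{-1}(N_i)$. By (a), the $M'_i$ form a universal chain and
$M_i\lu M'_i$. The automorphism $g_\theta^{-1}g_{i+1}$ fixes $M_{i+1}$
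pointwise. Applying it to (b) gives $a_i\models\bp_i|M'_i$, as required.

(2) By Lemma \ref{chain}(\ref{chain:loc}) there are $j<\theta$ and an
$M_j$-invariant $\bq$ with $b\models\bq|\bigcup\T$. Run the construction
above. On reaching $g_j$, put $c=g_j(b)$ and choose $N_j$ to contain
$c$. We show that one can keep $g_i(b)=c$ for $j\leq i\leq\theta$. This
suffices, since then $b=g_\theta^{-1}(c)\in M'_j$.

Let $i\geq j$ be marked. As $b\in g_i^{-1}(N_i)$, we have
$a'\models\bp_i|M_ib$. As $b\models\bq|M_ia_i$, Theorem \ref{sym} gives
$a_i\models\bp_i|M_ib$ too. So $h$ can be chosen to fix $b$, and then
$g_{i+1}(b)=c$.

Let $k$ be a limit ordinal with $j<k\leq\theta$, let $g$ be a limit of
$\seq{g_i\mid i<k}$, and put $U=\bigcup_{i<k}M_i$. For $j\leq i<k$ we
have $g^{-1}(c)\equiv_{M_i}g_i^{-1}(c)=b$, so
$g^{-1}(c)\models\bq|M_i$. By Lemma \ref{chain}(\ref{chain:cont}),
$g^{-1}(c)$ realizes $\bq|U$. So does $b$. By \eqref{adjust} there is
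$g_k$ that agrees with $g$ on $U$ and sends $b$ to $c$.
\end{proof}

\begin{corollary}\label{absorb}
For every tower $\T$ and every small set $X$ there is a universal tower
$\T'>\T$ with the same marks such that $X\subseteq\bigcup\T'$.
\end{corollary}

\begin{proof}
Part (1) of the lemma followed by part (2) captures one element. Repeat
this along an enumeration of $X$, taking unions at limit stages, and
apply part (1) once more at the end.
\end{proof}

\section{Uniqueness of Limit Models}\label{sec:unique}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $M\prec_{\K}\C$. By Fact \ref{same length} it suffices to
find one model $M^*$ that is both a $(\mu,\sigma_1)$-limit and a
$(\mu,\sigma_2)$-limit over $M$.

Let $\theta$ be the ordinal product $\mu\cdot\mu\cdot\sigma_1$. Divide
it into the blocks $I_\xi=[\mu\cdot\xi,\ \mu\cdot(\xi+1))$ for
$\xi<\mu\cdot\sigma_1$. Partition each $I_\xi$ into sets $I_\xi^\alpha$,
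$\alpha<\sigma_2$, of cardinality $\mu$. We build a $<$-increasing
sequence of towers $\seq{\T^\alpha\mid\alpha\leq\sigma_2}$, with models
$M_i^\alpha$, such that for all $\alpha<\sigma_2$:
\begin{enumerate}
\item\label{rows} $\bigcup\T^\alpha\lu\bigcup\T^{\alpha+1}$;
\item\label{cols} for every $\xi$, each
$M^\alpha_{\mu\cdot\xi}$-invariant type occurs in a mark of
$\T^{\alpha+1}$ at a level in $I^\alpha_\xi$;
\item\label{free} for every $\xi$, the levels in $I^\alpha_\xi$ are
unmarked in $\T^\alpha$.
\end{enumerate}

{\sc The construction.} Let $\T^0$ be the constant chain $M$ with no
marks, and take unions at limit stages. Given $\T^\alpha$, apply
Corollary \ref{absorb} with $X$ a model universal over
$\bigcup\T^\alpha$. This gives the models $M_i^{\alpha+1}$ and secures
(\ref{rows}). For each $\xi$, use Lemma \ref{inv}(\ref{inv:un}) to list
the $M^\alpha_{\mu\cdot\xi}$-invariant types as
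$\seq{\bp_i\mid i\in I^\alpha_\xi}$, allowing repetitions. Each $\bp_i$
is $M_i^{\alpha+1}$-invariant. Since
$M_i^{\alpha+1}\lu M_{i+1}^{\alpha+1}$, some
$a_i\in M_{i+1}^{\alpha+1}$ realizes $\bp_i|M_i^{\alpha+1}$. Add the
marks $(a_i,\bp_i)$ to obtain $\T^{\alpha+1}$.

{\sc The verification.} Put $V_i=M_i^{\sigma_2}$ and
$M^*=\bigcup_{i<\theta}V_i$. By (\ref{rows}), the chain
$\seq{\bigcup\T^\alpha\mid\alpha<\sigma_2}$ shows that $M^*$ is a
$(\mu,\sigma_2)$-limit over $M$.

Let $\xi<\mu\cdot\sigma_1$ and $p\in\gaS(V_{\mu\cdot\xi})$. Apply
Lemma \ref{chain}(\ref{chain:loc}) to the universal chain
$\seq{M^\alpha_{\mu\cdot\xi}\mid\alpha<\sigma_2}$. It gives $\alpha$ and
an $M^\alpha_{\mu\cdot\xi}$-invariant $\bp$ with
$p=\bp|V_{\mu\cdot\xi}$. By (\ref{cols}), $\T^{\sigma_2}$ has a mark
$(a_i,\bp)$ with $i\in I_\xi$. Then $a_i\in V_{i+1}$ realizes $\bp|V_i$,
and hence $p$. Thus $V_{\mu\cdot(\xi+1)}$ realizes every type over
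$V_{\mu\cdot\xi}$. By Fact \ref{univ}, the chain
$\seq{V_{\mu\cdot\mu\cdot\eta}\mid\eta<\sigma_1}$ is universal. Its
union is $M^*$ and $M\subseteq V_0$, so $M^*$ is also a
$(\mu,\sigma_1)$-limit over $M$.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

Nothing in this section is needed for Theorem \ref{main}. We first
return to Vaughtian pairs, and then discuss earlier proofs.

The proof in \cite{GVV} uses a minimal type over a limit model. When
there are no $\mu$-Vaughtian pairs, in the sense of the January 2015
version of that paper, such a type satisfies (i) and (ii) below. Once it
is given, there is an even shorter argument, which does not mention
splitting. Its first half is the method of the upward categoricity
transfers in \cite{Sh394} and \cite{GrVa2}.

\begin{theorem}\label{minimal}
In place of Assumption \ref{assm}, suppose that there are a model $P$
and $p\in\gaS(P)$ such that, for all models
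$P\subseteq M'\subsetneq N'$,
\begin{enumerate}
\item[(i)] all realizations of $p$ outside $M'$ have the same type over
$M'$, and
\item[(ii)] $p$ is realized in $N'\setminus M'$.
\end{enumerate}
Then the conclusion of Theorem \ref{main} holds.
\end{theorem}

\begin{proof}
Let $\seq{M_i\mid i<\mu}$ be any strictly increasing chain of models
containing $P$. Repeat the proof of Fact \ref{univ}, but put
$g_{i+1}=g_i$ unless $c_i$ realizes $p$ and lies outside $g_i(M_i)$. In
that case (ii) and (i) supply the required $d$. At the end
$g(\bigcup_iM_i)$ contains every realization of $p$ in $\bigcup_iN_i$,
so these models are equal by (ii). Hence $M_0\lu\bigcup_iM_i$. It
follows that the union of a strictly increasing chain of length
$\mu\cdot\sigma_\ell$ of models containing $M\cup P$ is a
$(\mu,\sigma_\ell)$-limit over $M$.

Now take a strictly increasing chain $\seq{Q_i\mid i<\mu\cdot\sigma_1}$
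of $\prec_{\K}$-submodels of $\C$ of cardinality $\mu^+$, with
$M\cup P\subseteq Q_0$. By induction on $\alpha<\mu\cdot\sigma_2$, and
within that on $i$, choose models $M_i^\alpha\subseteq Q_i$, increasing
in both indices, such that
\[
M\cup P\subseteq M_0^0,\qquad M_{i+1}^0\not\subseteq Q_i,\qquad
M_0^{\alpha+1}\not\subseteq\textstyle\bigcup_iM_i^\alpha.
\]
The last requirement can be met because $\|Q_0\|=\mu^+$. The chains
$\seq{\bigcup_\alpha M_i^\alpha\mid i<\mu\cdot\sigma_1}$ and
$\seq{\bigcup_iM_i^\alpha\mid\alpha<\mu\cdot\sigma_2}$ are strictly
increasing and have the same union. Apply Fact \ref{same length}.
\end{proof}

Theorem \ref{minimal} alone would not give the theorem of \cite{GVV} as
stated, because a stable class may have no minimal type over a limit
model. Consider the equivalence relations whose classes have at most two
elements, ordered by substructure (a class used for another purpose in
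\cite{Be2}). Over a limit model $M$ the only non-algebraic type is that
of an element $b$ of a new class. It has two non-algebraic extensions to
the model $Mb$. In such a class the hypothesis on Vaughtian pairs is
vacuous. Theorem \ref{main} covers this case as well.

\begin{remark}
The revised version of \cite{GVV} excludes maximal models only in
cardinality $\mu$. Our proof of Theorem \ref{main} applies there too,
with $\C$ the saturated model of cardinality $\mu^+$. A limit of $\mu^+$
many automorphisms was taken only once, to find $b^*$ in
Claim \ref{descent}. One can instead let $b^*$ be the element $c$ in the
proof of Fact \ref{realize}, and replace $A_i,a_i,b_i$ by their images
under $g_{i+1}\in\aut N$.
\end{remark}

Towers, and the plan of building one model that is a limit in two ways,
appear in the work of Shelah and Villaveces \cite{ShVi} and were
developed in \cite{Va1} and \cite{GVV}. In \cite{GVV} each tower has a
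last model, and these last models form a universal chain. One must then
show that the last model is the union of the earlier ones. This is done
with reduced towers, which are shown to be dense, closed under unions
and initial segments, and continuous. The other direction of the array
is handled by relatively full towers on growing index sets. Our towers
have no last model, and Corollary \ref{absorb} makes their unions grow
directly. So continuity of towers is never needed.

VanDieren \cite{Va2} isolated $\mu$-symmetry and showed that, under
Assumption \ref{assm}, it is equivalent to the continuity of reduced
towers. Vasey \cite{Vas} gave a simplified proof of uniqueness from
Assumption \ref{assm} and $\mu$-symmetry. Versions for strictly stable
classes are in \cite{BoVa}, \cite{BeMa} and \cite{Be1}. These results
assume a form of symmetry or of non-forking amalgamation, and Vasey's
proof still passes through reduced and full towers.

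Sections \ref{sec:towers} and \ref{sec:unique} are closest to Shelah's
proof for good frames \cite[II.4.8]{Shi}, presented also by Boney
\cite{Bo}. That proof builds an array by non-forking amalgamation, with
symmetry among the axioms. Part (1) of Lemma \ref{ext} is a version of
the extension property for towers in \cite{GVV}. The use of symmetry in
part (2), to bring an element into a low level of an extension, comes
from \cite{Va2}. Lemma \ref{inv} repackages the extension and uniqueness
properties of non-splitting from \cite{Va1}.

To our knowledge Theorem \ref{sym} is new, and with it the removal of
the hypothesis on Vaughtian pairs. Two ingredients of its proof are
classical \cite{She}: a failure of symmetry gives an ordered sequence,
and Fodor's lemma extracts a non-splitting subsequence. The first was
carried over to AECs in \cite{BGKV} and \cite{VaVas}, where the sequence
is made long enough to contradict stability. For this VanDieren and
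Vasey assume either tameness or superstability in all cardinals of
$[\mu,\beth_{(2^\mu)^+})$. Claim \ref{descent} needs only a sequence of
length $\mu^+$ and one further element.

\begin{thebibliography}{BGKV}

\bibitem[Ba]{Ba} Baldwin, John T. {\bf Categoricity}. University Lecture
Series 50. American Mathematical Society (2009).

\bibitem[Be1]{Be1} Beard, Jeremy. ``Long limit models are isomorphic
assuming a splitting-like relation.'' arXiv:2511.18665.

\bibitem[Be2]{Be2} ---. ``Disjoint non-forking amalgamation in stable
AECs.'' arXiv:2601.12439.

\bibitem[BeMa]{BeMa} Beard, Jeremy and Marcos Mazari-Armida. ``On the
spectrum of limit models.'' arXiv:2503.11605.

\bibitem[Bo]{Bo} Boney, Will. ``Tameness and extending frames.''
\emph{Journal of Mathematical Logic} {\bf 14} (2014). arXiv:1308.6006.

\bibitem[BGKV]{BGKV} Boney, Will, Rami Grossberg, Alexei Kolesnikov and
Sebastien Vasey. ``Canonical forking in AECs.'' \emph{Annals of Pure and
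Applied Logic} {\bf 167} (2016). arXiv:1404.1494.

\bibitem[BoVa]{BoVa} Boney, Will and Monica VanDieren. ``Limit models in
strictly stable abstract elementary classes.'' arXiv:1508.04717.

\bibitem[Dr]{Dr} Drueck, Fred. Limit Models, Superlimit Models, and Two
Cardinal Problems in Abstract Elementary Classes. Ph.D. thesis,
University of Illinois at Chicago (2013).

\bibitem[GrVa1]{GrVa1} Grossberg, Rami and Monica VanDieren.
``Galois-stability for tame abstract elementary classes.''
\emph{Journal of Mathematical Logic} {\bf 6} (2006): 25--49.

\bibitem[GrVa2]{GrVa2} ---. ``Categoricity from one successor cardinal
in tame abstract elementary classes.'' \emph{Journal of Mathematical
Logic} {\bf 6} (2006): 181--201.

\bibitem[GVV]{GVV} Grossberg, Rami, Monica VanDieren and Andr\'es
Villaveces. ``Uniqueness of limit models in classes with amalgamation.''
arXiv:math/0509338, version dated January 15, 2015. Revised version:
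arXiv:1507.02118 and \emph{Mathematical Logic Quarterly} {\bf 62}
(2016).

\bibitem[Sh e]{She} Shelah, Saharon. {\bf Classification Theory}.
Revised edition. North Holland (1990).

\bibitem[Sh i]{Shi} ---. {\bf Classification Theory for Abstract
Elementary Classes}. College Publications (2009).

\bibitem[Sh 394]{Sh394} ---. ``Categoricity for abstract classes with
amalgamation.'' \emph{Annals of Pure and Applied Logic} {\bf 98} (1999):
261--294.

\bibitem[ShVi]{ShVi} Shelah, Saharon and Andr\'es Villaveces. ``Toward
categoricity for classes with no maximal models.'' \emph{Annals of Pure
and Applied Logic} {\bf 97} (1999): 1--25.

\bibitem[Va1]{Va1} VanDieren, Monica. ``Categoricity in abstract
elementary classes with no maximal models.'' \emph{Annals of Pure and
Applied Logic} {\bf 141} (2006): 108--147. Erratum, {\bf 164} (2013):
131--133.

\bibitem[Va2]{Va2} ---. ``Superstability and symmetry.'' \emph{Annals of
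Pure and Applied Logic} {\bf 167} (2016). arXiv:1507.01990.

\bibitem[VaVas]{VaVas} VanDieren, Monica and Sebastien Vasey. ``Symmetry
in abstract elementary classes with amalgamation.'' \emph{Archive for
Mathematical Logic} {\bf 56} (2017). arXiv:1508.03252.

\bibitem[Vas]{Vas} Vasey, Sebastien. ``The categoricity spectrum of
large abstract elementary classes.'' \emph{Selecta Mathematica} {\bf 25}
(2019).

\end{thebibliography}
\end{document}
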